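\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\newcommand{\vol}{{\rm vol}_g}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{Connes Integration Formula from the diagonal of the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sukochev and Zanin which turns Connes Integration Formula for functions of class $L\log L$ into an asymptotic formula for eigenvalues. Both the singular value estimate and the asymptotics are derived from the leading term of the heat kernel on the diagonal.
\end{abstract}

\maketitle

\section{Introduction}

In noncommutative geometry, one integrates a function by attaching a compact operator to it and applying a singular trace. The model for this procedure is a formula of Connes \cite{Connes}. Let $(X,g)$ be a compact Riemannian manifold (without boundary) of dimension $d\geq1,$ with volume $\vol$ and Laplace-Beltrami operator $\Delta_g\leq0.$ Write $M_f$ for multiplication by $f$ and set
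$$T_f=(1-\Delta_g)^{-\frac d4}M_f(1-\Delta_g)^{-\frac d4},\quad c_d=\frac{{\rm Vol}(\mathbb{S}^{d-1})}{d(2\pi)^d}=\frac{1}{(4\pi)^{\frac d2}\Gamma(\frac d2+1)}.$$
Then every positive normalised trace $\varphi$ on $\mathcal{L}_{1,\infty}$ satisfies (see Theorem 11.7.10 in \cite{LSZ})
$$\varphi(T_f)=c_d\int_Xf\,d\vol,\quad f\in C^{\infty}(X).$$
The right hand side does not involve $\varphi.$ This leads to a question of Connes, recorded in \cite{SZ}.

\begin{quest}\label{question} Does this formula come from an ordinary asymptotic law for the eigenvalues of $T_f,$ and can that law be established directly?
\end{quest}

Sukochev and Zanin answered Question \ref{question} with the theorem below (Theorem 1.2 in \cite{SZ}). Rozenblum \cite{Rozenblum} obtained asymptotics of this kind which also cover singular measures. We denote by $\mu$ the singular value function and by $L_M$ the Orlicz space on $(X,\vol)$ given by $M(t)=t\log(e+t).$ For unbounded $f,$ the operator $T_f$ is defined by its quadratic form (see Corollary \ref{counting corollary}).

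\begin{thm}\label{main theorem} If $f\in L_M$ is real-valued, then
$$\lim_{t\to\infty}t\mu\big(t,(T_f)_+\big)=c_d\int_Xf_+\,d\vol,\quad \lim_{t\to\infty}t\mu\big(t,(T_f)_-\big)=c_d\int_Xf_-\,d\vol.$$
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{main theorem}. Beyond basic operator theory, we quote two classical facts: the leading term of the heat kernel of $\Delta_g$ on the diagonal, and the continuity theorem for Laplace transforms.

As in the earlier proofs, we treat smooth $f$ first and then pass to $L_M$ by means of the following estimate (Theorem 1.3 in \cite{SZ}). We prove it in full as well.

\begin{thm}\label{estimate theorem} If $f\in L_M,$ then $M_{|f|^{1/2}}(1-\Delta_g)^{-\frac d4}$ is an everywhere defined compact operator on $L_2(X,\vol),$ and
$$t\mu\Big(t,M_{|f|^{1/2}}(1-\Delta_g)^{-\frac d4}\Big)^2\leq C_{X,g}\|f\|_{L_M},\quad t>0.$$
\end{thm}

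Estimates of this type are due to Solomyak \cite{Solomyak} in even dimensions and were established for tori of every dimension in \cite{SZ-tori}. These works use a covering argument and the critical Sobolev embedding. Recently, Liu and Zhang \cite{LZ} found a much simpler proof for classical and quantum tori. In the spirit of Cwikel \cite{Cwikel}, they split the operator into a finite rank part, a Hilbert-Schmidt part and a part of small norm. They estimate the second part using an eigenbasis of unitaries, and the third by an argument modelled on the multiplicative convolution method of \cite{HKRV}. To reach a manifold, one still has to transfer the estimate from the torus by localisation, as in \cite{SZ,Ponge-Orlicz}.

In Section \ref{estimate section} we use the three-part splitting of \cite{LZ}, with two changes. The unitary eigenbasis is replaced by a pointwise bound for the spectral function, so that the argument runs on $X$ itself and nothing has to be transferred. Also, we cut the spectrum of $(1-\Delta_g)^{\frac d2}$ at a height proportional to $|f|^2,$ while Cwikel's method cuts at a height proportional to $|f|.$ This only doubles a logarithm in the second part, and the third part is then estimated by the triangle inequality.

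For smooth $f,$ the proofs in \cite{SZ,Ponge-Orlicz} rest on the Birman-Solomyak asymptotics for pseudo-differential operators of negative order \cite{BS77} (see \cite{Ponge-Weyl} for a later proof of those). The argument in \cite{SZ} also needs operator H\"older inequalities to separate the two signs, and singular traces to identify the constant. Ponge \cite{Ponge-NCG,Ponge-BS}, extending \cite{MSZ}, has given another route, valid for a wide class of spectral triples. It can also start from the heat kernel, but it passes through double operator integrals and a refinement of a lemma of Connes, Sukochev and Zanin on powers of products of operators.

In Section \ref{main section}, these tools are replaced by one Hilbert-Schmidt estimate for a commutator, which follows from the Leibniz rule. Together with Duhamel's formula, it gives
$$\lim_{h\downarrow0}h\Tr\Big(e^{M_f-h(1-\Delta_g)^{\frac d2}}\Big)=c_d\int_Xe^f\,d\vol.$$
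This yields the existence of the limits and their values in a single step, whether or not $f$ changes sign. The ideas behind this part are classical. Heat traces have long been used to prove semiclassical Weyl laws (see \cite{Simon} and, for manifolds, e.g. \cite{DY}), and Hilbert-Schmidt bounds for commutators are a standard device in Szeg\H{o}-type theorems (see e.g. \cite{LS}). Several of the works cited above treat more general operators than $T_f;$ we do not aim at that generality.

\section{Preliminaries}

\subsection{Trace ideals and counting functions}
The facts in this subsection can be found in Chapters 9--11 of \cite{BS-book}. The uniform, Hilbert-Schmidt and trace norms of operators are denoted by $\|\cdot\|_{\infty},$ $\|\cdot\|_2$ and $\|\cdot\|_1.$ We have $\|ST\|_1\leq\|S\|_2\|T\|_2,$ and $\sum_m|\langle T\xi_m,\xi_m\rangle|\leq\|T\|_1$ for every orthonormal basis $(\xi_m).$ For a bounded operator $T,$ put
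$$\mu(t,T)=\inf\{\|T-R\|_{\infty}:\ {\rm rank}(R)\leq t\},\quad t\geq0.$$

Let $T$ be compact and self-adjoint and let $h>0.$ We write $n(h,T)$ for the number of eigenvalues of $T$ in $(h,\infty),$ counted with multiplicity. Thus,
\begin{equation}\label{mu and n}
\mu(t,T_+)\leq h\quad\Longleftrightarrow\quad n(h,T)\leq t.
\end{equation}
By the min-max principle, $n(h,T)$ is monotone in $T$ and
\begin{equation}\label{weyl inequality}
n(h_1+h_2,S+T)\leq n(h_1,S)+n(h_2,T).
\end{equation}

\subsection{The Orlicz space}\label{orlicz subsection}
All function spaces are taken over $(X,\vol).$ The norm in $L_M$ is
$$\|f\|_{L_M}=\inf\Big\{c>0:\ \int_XM(|f|/c)\,d\vol\leq1\Big\}.$$
Since $t\leq M(t)\leq t+t^2,$ the inclusions $L_2\subset L_M\subset L_1$ are continuous. Since $M(2t)\leq4M(t),$ the function $M(|f|/c)$ is integrable for all $f\in L_M$ and all $c>0.$ By dominated convergence, $f\chi_{\{|f|\leq m\}}\to f$ in $L_M$ as $m\to\infty.$ Hence, $L_2$ is dense in $L_M,$ and therefore so is $C^{\infty}(X).$

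\subsection{Laplace transforms and the heat kernel}
Our first quoted result is the continuity theorem for Laplace transforms (Theorems 1a and 2a in Section XIII.1 of \cite{Feller}, after a translation).

\begin{thm}\label{continuity theorem} Let $\nu$ and $\nu_h,$ $h>0,$ be positive Borel measures on $\mathbb{R}$ supported in a common half-line $[a,\infty).$ Suppose that $\nu$ has no atoms and that
$$\lim_{h\downarrow0}\int e^{-sy}\,d\nu_h(y)=\int e^{-sy}\,d\nu(y)<\infty,\quad s>0.$$
Then $\nu_h(I)\to\nu(I)$ as $h\downarrow0$ for every bounded interval $I.$
\end{thm}

From now on, $A=(1-\Delta_g)^{\frac d2}.$ Fix an orthonormal basis $(\psi_k)_{k\geq0}$ of $L_2$ made of smooth real-valued eigenfunctions, and define $r_k,\lambda_k\geq1$ and the spectral function $E$ by
$$(1-\Delta_g)\psi_k=r_k^2\psi_k,\quad \lambda_k=r_k^d,\quad E(\lambda,x)=\sum_{\lambda_k\leq\lambda}\psi_k(x)^2.$$
Thus, $A\psi_k=\lambda_k\psi_k.$ Our second quoted result is due to Minakshisundaram and Pleijel \cite{MP} (see also Chapter 3 in \cite{Rosenberg}).

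\begin{thm}\label{heat theorem} Uniformly in $x\in X,$ we have
$$\lim_{\tau\downarrow0}(4\pi\tau)^{\frac d2}\sum_{k\geq0}e^{-\tau r_k^2}\psi_k(x)^2=1.$$
\end{thm}

We use it only through the following well-known consequences.

\begin{lem}\label{heat lemma} There is a constant $C_0,$ depending only on $(X,g),$ such that
\begin{enumerate}[{\rm (i)}]
\item $E(\lambda,x)\leq C_0\lambda$ for all $\lambda>0$ and $x\in X;$
\item $h\Tr(e^{-hA})\leq C_0\vol(X)$ for all $h>0;$
\item $h\Tr(M_ue^{-hA})\to c_d\int_Xu\,d\vol$ as $h\downarrow0,$ for every $u\in L_{\infty}.$
\end{enumerate}
\end{lem}
\begin{proof} Choose $\tau_0>0$ such that the expression in Theorem \ref{heat theorem} is at most $2$ for $\tau\leq\tau_0.$ For $\lambda\geq1,$ the choice $\tau=\tau_0\lambda^{-\frac2d}$ gives $e^{-\tau_0}E(\lambda,x)\leq2(4\pi\tau_0)^{-\frac d2}\lambda.$ For $\lambda<1,$ we have $E(\lambda,x)=0.$ This proves (i).

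For fixed $x,$ the Laplace transforms of the measures $h^{\frac d2}\sum_k\psi_k(x)^2\delta_{hr_k^2}$ tend to $(4\pi s)^{-\frac d2},$ which is the Laplace transform of the measure on $[0,\infty)$ with distribution function $c_dy^{\frac d2}.$ Theorem \ref{continuity theorem} with $I=[0,1]$ shows that $E(\lambda,x)/\lambda\to c_d$ as $\lambda\to\infty.$ Writing $e^{-h\lambda_k}=\int_{h\lambda_k}^{\infty}e^{-y}dy,$ we obtain
$$h\Tr(M_ue^{-hA})=\int_X\int_0^{\infty}u(x)e^{-y}\,hE(y/h,x)\,dy\,d\vol(x).$$
Here, $hE(y/h,x)$ is at most $C_0y$ and tends to $c_dy.$ This gives (ii) and, by dominated convergence, (iii).
\end{proof}

\section{Proof of Theorem \ref{estimate theorem}}\label{estimate section}

We first look at a single band of the spectrum.

\begin{lem}\label{band lemma} If $v\in L_2,$ $\lambda>0$ and $Q=\chi_{(\lambda,16\lambda]}(A),$ then
$$\|M_vA^{-\frac12}Q\|_2^2\leq16C_0\|v\|_{L_2}^2,\quad \|M_vA^{-\frac12}Q\|_{\infty}\leq\lambda^{-\frac12}\|v\|_{L_{\infty}}.$$
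\end{lem}
\begin{proof} Computing in the basis $(\psi_k),$ we find
$$\|M_vA^{-\frac12}Q\|_2^2=\sum_{\lambda<\lambda_k\leq16\lambda}\frac{\|v\psi_k\|_{L_2}^2}{\lambda_k}\leq\int_X|v(x)|^2\frac{E(16\lambda,x)}{\lambda}\,d\vol(x),$$
and Lemma \ref{heat lemma} (i) applies. The second inequality holds since $\|A^{-\frac12}Q\|_{\infty}\leq\lambda^{-\frac12}.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate theorem}] By homogeneity, we may assume that $\int_XM(|f|)\,d\vol\leq1.$ Put $u=|f|^{\frac12}\in L_2$ and fix $t>0.$ For $j\geq0,$ let
$$Q_j=\chi_{(16^jt,16^{j+1}t]}(A),\quad u_j=u\chi_{\{u>2^j\}},$$
and define
$$B_1=M_uA^{-\frac12}\chi_{(0,t]}(A),\quad B_2=\sum_{j\geq0}M_{u_j}A^{-\frac12}Q_j,\quad B_3=\sum_{j\geq0}M_{u-u_j}A^{-\frac12}Q_j.$$

The operator $B_1$ is bounded because each $u\psi_k$ lies in $L_2.$ By Lemma \ref{heat lemma} (i),
$${\rm rank}(B_1)\leq\int_XE(t,x)\,d\vol(x)\leq C_0\vol(X)t.$$
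The summands of $B_2$ are pairwise orthogonal in the Hilbert-Schmidt class, since $Q_iQ_j=0$ for $i\neq j.$ For $y\geq0,$ at most $2\log(e+y)$ integers $j\geq0$ satisfy $4^j<y.$ Hence, by Lemma \ref{band lemma},
$$\|B_2\|_2^2\leq16C_0\sum_{j\geq0}\int_{\{|f|>4^j\}}|f|\,d\vol\leq32C_0\int_XM(|f|)\,d\vol\leq32C_0.$$
Since $0\leq u-u_j\leq2^j,$ the same lemma gives
$$\|B_3\|_{\infty}\leq\sum_{j\geq0}2^j(16^jt)^{-\frac12}=2t^{-\frac12}.$$
In particular, both series converge in the uniform norm.

The equality $u\cdot A^{-\frac12}\xi=(B_1+B_2+B_3)\xi$ holds for every $\xi=\psi_k.$ Both sides are linear in $\xi$ and take $L_2$-convergent sequences to sequences convergent in measure, so it holds for every $\xi\in L_2.$ Thus, $M_uA^{-\frac12}=B_1+B_2+B_3$ is everywhere defined and bounded.

At most $32C_0t$ singular values of $B_2$ exceed $t^{-\frac12},$ so $B_2$ lies within distance $t^{-\frac12}$ of an operator of rank at most $32C_0t.$ With $C_1=C_0(\vol(X)+32),$ we conclude that
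$$\mu(C_1t,M_uA^{-\frac12})\leq3t^{-\frac12}.$$
As $t>0$ is arbitrary, this proves compactness and the estimate, with $C_{X,g}=9C_1.$
\end{proof}

\begin{cor}\label{counting corollary} For real-valued $f\in L_M,$ the formula
$$\langle T_f\xi,\xi\rangle=\int_Xf|A^{-\frac12}\xi|^2\,d\vol,\quad\xi\in L_2,$$
defines a compact self-adjoint operator $T_f,$ which depends linearly on $f.$ Moreover,
$$hn(h,T_f)\leq C_{X,g}\|f\|_{L_M},\quad h>0.$$
\end{cor}
\begin{proof} With $B=M_{|f|^{1/2}}A^{-\frac12},$ the required operator is $T_f=B^{\ast}M_{{\rm sgn}(f)}B.$ We have $T_f\leq B^{\ast}B$ and $\mu(t,B^{\ast}B)=\mu(t,B)^2.$ It remains to apply Theorem \ref{estimate theorem} and \eqref{mu and n} with $t=C_{X,g}\|f\|_{L_M}/h.$
\end{proof}

\section{Abstract lemmas on counting eigenvalues}

Both lemmas in this section are classical; we include their short proofs. The first is the Birman-Schwinger principle.

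\begin{lem}\label{birman schwinger lemma} Let $P\geq1$ be a self-adjoint operator with compact inverse, let $V$ be bounded and self-adjoint, and let $h>0.$ Then $hP-V$ has exactly $n(h,P^{-\frac12}VP^{-\frac12})$ negative eigenvalues.
\end{lem}
\begin{proof} The map $\xi\mapsto\eta=P^{-\frac12}\xi$ is a bijection of the Hilbert space onto the form domain of $hP-V,$ and
$$h\|P^{\frac12}\eta\|^2-\langle V\eta,\eta\rangle=h\|\xi\|^2-\langle P^{-\frac12}VP^{-\frac12}\xi,\xi\rangle.$$
By the min-max principle, each of the two numbers is the largest dimension of a subspace on which this form is negative definite.
\end{proof}

The second is a version of the perturbation lemma of Birman and Solomyak (see Section 11.6 in \cite{BS-book}).

\begin{lem}\label{approximation lemma} Let $T$ be compact and self-adjoint and let $\alpha\geq0.$ Suppose that, for every $\epsilon\in(0,1),$ there is a compact self-adjoint $S$ such that $\beta=\lim_{h\downarrow0}hn(h,S)$ exists and
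$$|\beta-\alpha|\leq\epsilon,\quad \sup_{h>0}hn(h,\pm(T-S))\leq\epsilon^2.$$
Then $t\mu(t,T_+)\to\alpha$ as $t\to\infty.$
\end{lem}
\begin{proof} Since $hn(\epsilon h,\pm(T-S))\leq\epsilon,$ inequality \eqref{weyl inequality} gives
$$hn((1+\epsilon)h,S)-\epsilon\leq hn(h,T)\leq hn((1-\epsilon)h,S)+\epsilon.$$
As $h\downarrow0,$ the outer terms tend to $\frac{\beta}{1+\epsilon}-\epsilon$ and $\frac{\beta}{1-\epsilon}+\epsilon.$ Letting $\epsilon\downarrow0,$ we obtain $hn(h,T)\to\alpha.$

Consequently, $t^{-1}n(c/t,T)\to\alpha/c$ as $t\to\infty,$ for every $c>0.$ By \eqref{mu and n}, for all large $t$ we have $t\mu(t,T_+)\leq c$ if $c>\alpha,$ and $t\mu(t,T_+)>c$ if $0<c<\alpha.$
\end{proof}

\section{Proof of Theorem \ref{main theorem}}\label{main section}

In the next three lemmas, $f$ is smooth and real-valued. The letter $C$ stands for constants which depend only on $(X,g)$ and $f.$

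The Hilbert-Schmidt norm of $e^{-hA}$ is of order $h^{-\frac12}$ as $h\downarrow0.$ The key observation is that taking the commutator with $M_f$ gains a power of $h.$

\begin{lem}\label{commutator lemma} For every $h>0,$ we have
$$\big\|[M_f,e^{-hA}]\big\|_2\leq Ch^{\frac1d-\frac12}.$$
\end{lem}
\begin{proof} Let $f_{jk}=\langle f\psi_k,\psi_j\rangle=f_{kj}.$ For fixed $k,$ the numbers $(r_j^2-r_k^2)f_{jk}$ are the coefficients, in the basis $(\psi_j),$ of the function
$$(1-\Delta_g-r_k^2)(f\psi_k)=-(\Delta_gf)\psi_k-2g(\nabla f,\nabla\psi_k).$$
Its $L_2$-norm is at most $Cr_k,$ because $\|\nabla\psi_k\|_{L_2}^2=r_k^2-1$ and $r_k\geq1.$ Since $|r_j^2-r_k^2|\geq r_k|r_j-r_k|,$ Parseval's identity yields
\begin{equation}\label{row bound}
\sum_{j\geq0}(r_j-r_k)^2f_{jk}^2\leq C,\quad k\geq0.
\end{equation}
The derivative of $r\mapsto e^{-hr^d},$ $r>0,$ has absolute value
$$d\,h^{\frac1d}(hr^d)^{1-\frac1d}e^{-hr^d}\leq Ch^{\frac1d}e^{-\frac12hr^d}.$$
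By the mean value theorem,
$$(e^{-h\lambda_j}-e^{-h\lambda_k})^2\leq Ch^{\frac2d}e^{-h\lambda_k}(r_j-r_k)^2\quad\mbox{whenever }r_j>r_k.$$
Using the symmetry in $j$ and $k,$ then \eqref{row bound}, and then Lemma \ref{heat lemma} (ii), we obtain
$$\big\|[M_f,e^{-hA}]\big\|_2^2=2\sum_{j,k:\,r_j>r_k}(e^{-h\lambda_j}-e^{-h\lambda_k})^2f_{jk}^2\leq Ch^{\frac2d}\sum_{k\geq0}e^{-h\lambda_k}\leq Ch^{\frac2d-1}.$$
\end{proof}

For $h>0,$ let $H_h=hA-M_f.$ This operator is self-adjoint on ${\rm dom}(A),$ has compact resolvent, and satisfies $H_h\geq hA-\|f\|_{L_{\infty}}.$

\begin{lem}\label{trace lemma} We have
$$\lim_{h\downarrow0}h\Tr(e^{-H_h})=c_d\int_Xe^f\,d\vol.$$
\end{lem}
\begin{proof} By the min-max principle and Lemma \ref{heat lemma} (ii),
\begin{equation}\label{semigroup bound}
\|e^{-\theta H_h}\|_2^2\leq e^{2\|f\|_{L_{\infty}}}\Tr(e^{-2\theta hA})\leq\frac{C}{\theta h},\quad 0<\theta\leq1.
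\end{equation}
We join the trace class operators $e^{-H_h}$ and $M_{e^f}e^{-hA}$ by the path
$$G(\theta)=M_{e^{\theta f}}\,e^{-\theta hA}\,e^{-(1-\theta)H_h},\quad0\leq\theta\leq1.$$
Let $\xi$ be an eigenvector of $H_h.$ Since $\xi\in{\rm dom}(A),$ the map $\theta\mapsto G(\theta)\xi$ is continuously differentiable on $[0,1],$ and
\begin{align*}
\frac{d}{d\theta}G(\theta)\xi&=M_{e^{\theta f}}\Big(M_fe^{-\theta hA}+e^{-\theta hA}(H_h-hA)\Big)e^{-(1-\theta)H_h}\xi\\
&=M_{e^{\theta f}}\,[M_f,e^{-\theta hA}]\,e^{-(1-\theta)H_h}\xi.
\end{align*}
Take the inner product with $\xi,$ integrate in $\theta,$ and sum over an orthonormal eigenbasis of $H_h.$ By Lemma \ref{commutator lemma} and \eqref{semigroup bound}, this gives
\begin{align*}
\big|\Tr(M_{e^f}e^{-hA})-\Tr(e^{-H_h})\big|&\leq C\int_0^1\big\|[M_f,e^{-\theta hA}]\big\|_2\,\big\|e^{-(1-\theta)H_h}\big\|_2\,d\theta\\
&\leq Ch^{\frac1d-1}\int_0^1\theta^{\frac1d-\frac12}(1-\theta)^{-\frac12}\,d\theta.
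\end{align*}
The last integral is finite. Multiply by $h$ and apply Lemma \ref{heat lemma} (iii) with $u=e^f.$
\end{proof}

\begin{lem}\label{smooth lemma} We have
$$\lim_{h\downarrow0}hn(h,T_f)=c_d\int_Xf_+\,d\vol.$$
\end{lem}
\begin{proof} Let $\nu_h$ be the measure which gives mass $h$ to each eigenvalue of $H_h,$ counted with multiplicity. Let $\nu$ be the image of the measure $c_d\,d\vol(x)\,d\lambda$ on $X\times(0,\infty)$ under the map $(x,\lambda)\mapsto\lambda-f(x).$ These measures are supported in $[-\|f\|_{L_{\infty}},\infty),$ and $\nu$ has no atoms. For fixed $s>0,$ Lemma \ref{trace lemma} with $sf$ and $sh$ in place of $f$ and $h$ shows that
$$\int e^{-sy}\,d\nu_h(y)=h\Tr(e^{-(shA-M_{sf})})\to\frac{c_d}{s}\int_Xe^{sf}\,d\vol=\int e^{-sy}\,d\nu(y),\quad h\downarrow0.$$
By Lemma \ref{birman schwinger lemma} and Theorem \ref{continuity theorem},
$$hn(h,T_f)=\nu_h((-\infty,0))\to\nu((-\infty,0))=c_d\int_Xf_+\,d\vol,\quad h\downarrow0.$$
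\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}] Let $f\in L_M$ be real-valued and let $\epsilon\in(0,1).$ By Subsection \ref{orlicz subsection}, there is a real-valued $\phi\in C^{\infty}(X)$ with
$$C_{X,g}\|f-\phi\|_{L_M}\leq\epsilon^2,\quad c_d\|f-\phi\|_{L_1}\leq\epsilon.$$
By Corollary \ref{counting corollary}, $hn(h,\pm(T_f-T_{\phi}))\leq\epsilon^2$ for all $h>0.$ By Lemma \ref{smooth lemma}, $hn(h,T_{\phi})$ tends to $c_d\int_X\phi_+\,d\vol,$ which differs from $\alpha=c_d\int_Xf_+\,d\vol$ by at most $\epsilon.$ Lemma \ref{approximation lemma}, with $T=T_f$ and $S=T_{\phi},$ now gives the first formula. Since $(T_f)_-=(T_{-f})_+,$ the second formula is the first one for $-f.$
\end{proof}

\end{document}
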